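\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\hg}{\widehat{G}}
\newcommand{\ga}{\gamma}
\newcommand{\ml}{\mathcal{M}_\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}

\title{A short proof of the unitary extension principle\\ on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen and Goh carried the unitary extension principle of Ron and Shen over to locally compact abelian groups. We give a short proof of their theorem, under the same hypotheses. The part of the system below a given level is a single refinable function times a tight frame of periodic functions, and this factorization evaluates the frame sums directly. No periodization formula is needed; the only result from harmonic analysis that we use is Parseval's identity for Fourier series. The argument also gives a necessary and sufficient form of the normalization condition.
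\end{abstract}

\section{Introduction}

The unitary extension principle (UEP) of Ron and Shen \cite{RS} produces a tight wavelet frame from a refinable function and a matrix identity for a set of filters. Christensen and Goh \cite[Theorem 3.5]{CG1} established it on locally compact abelian (LCA) groups, where a nested sequence of lattices takes over the role of dilation. The purpose of this paper is to give a simpler proof of their theorem, in its full nonstationary form.

The original proof in \cite{RS} uses dual Gramians. The direct proof of Benedetto and Treiber \cite{BT}, and the proof in \cite{CG1}, rest on the periodization formula
\begin{equation}\label{per}
\sum_{\lambda\in\Lambda}|\langle F,\ml\Phi\rangle|^2
=\mu(V)\int_V\Big|\sum_{\omega\in\Lambda^\perp}F(\ga+\omega)\overline{\Phi(\ga+\omega)}\Big|^2d\ga
\end{equation}
(the notation is explained in Section \ref{prelim}). This formula is applied to every generator to obtain a two-scale identity, and once more to estimate the sums on fine levels; the two-scale identities are then telescoped. Han's frequency-based treatment on $\mr^s$ \cite{Han12} works with the same formula, with the square multiplied out. Versions of the UEP for co-compact subgroups appear in \cite{CG2} and in the recent paper \cite{RGFS}, which again telescopes a two-scale identity.

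We work with the functions of the system instead of their coefficients. By the refinement equation, those below level $n$ have the common factor $\Phi_n$. What is left after removing this factor is a family of periodic functions, built from filters and characters, and a short induction shows that it is a tight frame on every fundamental domain. For large $n$ one such domain contains the support of the test function, and the theorem follows.

This simplifies the proof in three ways. First, formula \eqref{per} is not needed, since no function is ever periodized. Second, the one calculation in the induction involves only the filters, and uses the matrix identity only on the set where it is assumed. Third, the test function meets the system only once, and the partial frame sum comes out exactly. In terms of \cite{CG1}, Lemmas 2.2 and 3.2 of that paper are not needed, the two-scale identity of its Lemma 3.3 gives way to the calculation with filters, and its Lemma 3.4 shrinks to a few lines.

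Section \ref{prelim} collects three elementary facts about fundamental domains. Section \ref{uep} contains the proof, which consists of Lemma \ref{factor} and the paragraph following Theorem \ref{main}, and then some consequences.

We close the introduction with the sources of the ideas. That iterated tight filter banks stay tight is well known. For stationary filters on $\mz^s$, our periodic families are the Fourier transforms of Han's discrete affine systems, whose tightness is shown in \cite{Han13}; see also \cite[Section 2]{HZ}, and \cite{CFM} for finite cyclic groups. The same fact lies behind Lawton's theorem \cite{Law} and the Cuntz-type relations in \cite{BJ,BJMP}. Changing the fundamental domain is also a familiar step in estimates for products of filters, as in \cite[Section 3]{BJMP}. Our contribution is the observation that the discrete statement, read on a fundamental domain that contains the support of the test function, already gives the UEP on any LCA group in the setting of \cite{CG1}.

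\section{Preliminaries on LCA groups}\label{prelim}

Let $G$ be a $\sigma$-compact, metrizable LCA group. Its dual group $\hg$ has the same properties. We fix a Haar measure $\mu$ on $\hg$, and all integrals are taken with respect to $\mu$. For $\lambda\in G$, put $e_\lambda(\ga):=\ga(\lambda)$, $\ga\in\hg$. The \emph{modulation operator} on $L^2(\hg)$ is $\ml F:=e_\lambda F$.

A countable family $\cX$ in a Hilbert space is a \emph{tight frame with bound $A$} if $\sum_{x\in\cX}|\langle F,x\rangle|^2=A\|F\|^2$ for all $F$. Families are indexed, so unions keep repeated elements. For a function $\Phi$ and a family of functions $\cY$ we write $\Phi\cY:=\{\Phi y\}_{y\in\cY}$.

A \emph{lattice} $\Lambda$ in $G$ is a discrete subgroup with compact quotient. Its annihilator $\Lambda^\perp:=\{\ga\in\hg\mid e_\lambda(\ga)=1 \text{ for all }\lambda\in\Lambda\}$ is a lattice in $\hg$, and both groups are countable. A \emph{fundamental domain} for $\Lambda^\perp$ is a Borel set $V\subseteq\hg$ whose translates $\omega+V$, $\omega\in\Lambda^\perp$, partition $\hg$ up to null sets. Such sets exist and have finite positive measure. We refer to \cite{Ru,CP} for this background.

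\begin{defn}\label{def}
Let $\cY$ be a countable family of bounded, measurable, $\Lambda^\perp$-periodic functions on $\hg$. We call $\cY$ \emph{$\Lambda$-tight} if, for some fundamental domain $V$ for $\Lambda^\perp$,
\begin{equation}\label{tight}
\sum_{y\in\cY}\Big|\int_V f\,\overline{y}\,\Big|^2=\mu(V)\int_V|f|^2,\qquad f\in L^2(V).
\end{equation}
\end{defn}

\begin{lemma}\label{basic}
Let $\Lambda$ be a lattice in $G$. Then the following hold:
\begin{itemize}
\item[\rm(i)] All fundamental domains for $\Lambda^\perp$ have the same measure, and if \eqref{tight} holds for one of them, it holds for all of them.
\item[\rm(ii)] The family $\{e_\lambda\}_{\lambda\in\Lambda}$ is $\Lambda$-tight.
\item[\rm(iii)] A compact set $S\subseteq\hg$ whose translates by $\Lambda^\perp$ are disjoint up to null sets is contained in a fundamental domain for $\Lambda^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
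Let $V$ be a fundamental domain for $\Lambda^\perp$.

(i) Given another one, $W$, cut $V$ into the pieces $V\cap(\omega+W)$, $\omega\in\Lambda^\perp$, and translate each piece by $-\omega$. This rearranges $V$ into $W$, preserves the measure, and does not change the values of periodic functions.

(ii) This is Parseval's identity on the compact group $\hg/\Lambda^\perp$, whose dual group is $\Lambda$: the functions $\mu(V)^{-1/2}e_\lambda$, $\lambda\in\Lambda$, form an orthonormal basis for $L^2(V)$. See \cite[Chapters 1 and 2]{Ru} or \cite[Section 2]{CP}.

(iii) Take $S\cup\big(V\setminus(S+\Lambda^\perp)\big)$. The translates of the first part tile $S+\Lambda^\perp$, and those of the second part tile its complement.
\end{proof}

\section{The unitary extension principle}\label{uep}

We begin with the assumptions, which are those of \cite{CG1}.

\medskip\noindent{\bf General setup:}
Let $I=\{k_0,k_0+1,\dots\}$ be a finite or infinite interval of integers. If $I$ is finite, anything that links the levels $k$ and $k+1$ refers only to $k<\max I$, and a limit over $I$ means the value at $\max I$. Let $\Lambda_{k_0}\subseteq\Lambda_{k_0+1}\subseteq\cdots$ be lattices in $G$. For $k\in I$, let $V_k$ be a fundamental domain for $\Lambda_k^\perp$ and let $\Phi_k\in L^2(\hg)$. We assume:
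\begin{itemize}
\item[(i)] For each compact $S\subseteq\hg$ there is a $K\in I$ such that the translates of $S$ by $\Lambda_K^\perp$ are disjoint up to null sets.
\item[(ii)] $\lim_k\mu(V_k)|\Phi_k|^2=1$, uniformly on compact subsets of $\hg$.
\item[(iii)] $\Phi_k=H_{k+1}\Phi_{k+1}$ a.e., where $H_{k+1}\in L^\infty(\hg)$ is $\Lambda_{k+1}^\perp$-periodic.
\end{itemize}
Given $\Lambda_{k+1}^\perp$-periodic filters $G_{k+1}^{(1)},\dots,G_{k+1}^{(\rho_k)}\in L^\infty(\hg)$, put $\Psi_k^{(m)}:=G_{k+1}^{(m)}\Phi_{k+1}$. The system to be studied is
\begin{equation}\label{system}
\cX:=\{\ml\Phi_{k_0}\}_{\lambda\in\Lambda_{k_0}}\ \cup\
\{\ml\Psi_k^{(m)}\}_{k\ge k_0,\ \lambda\in\Lambda_k,\ m=1,\dots,\rho_k}.
\end{equation}
For $n\in I$, let $\cX_n$ be the subfamily in which $k$ is restricted to $k<n$.

\medskip
The group $\Lambda_k^\perp/\Lambda_{k+1}^\perp$ is a discrete subgroup of a compact group, hence finite. Let $\nu_{k,1},\dots,\nu_{k,d_k}\in\Lambda_k^\perp$ represent its elements. Write $G_{k+1}^{(0)}:=H_{k+1}$ and
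\[
P_k(\ga):=\big(G_{k+1}^{(m)}(\ga+\nu_{k,\ell})\big)_{m=0,\dots,\rho_k;\ \ell=1,\dots,d_k}.
\]
The UEP condition is that, for all $k$,
\begin{equation}\label{matrix}
P_k(\ga)^*P_k(\ga)=d_kI_{d_k},\qquad\text{a.e. }\ga\in V_k.
\end{equation}

The following lemma separates the filters from the refinable functions.

\begin{lemma}\label{factor}
Assume {\rm(iii)} and \eqref{matrix}. Then for each $n\in I$ there is a $\Lambda_n$-tight family $\cY_n$ such that $\cX_n=\Phi_n\cY_n$.
\end{lemma}

\begin{proof}
Let $\cE_k:=\{e_\lambda\}_{\lambda\in\Lambda_k}$, which is $\Lambda_k$-tight by Lemma \ref{basic}(ii). We start with $\cY_{k_0}:=\cE_{k_0}$. Given $\cY_k$, put $\cY^{(0)}:=\cY_k$ and $\cY^{(m)}:=\cE_k$ for $m\ge1$, and define
\[
\cY_{k+1}:=\bigcup_{m=0}^{\rho_k}G_{k+1}^{(m)}\,\cY^{(m)}.
\]
These functions are bounded and $\Lambda_{k+1}^\perp$-periodic, and
\[
\Phi_{k+1}\cY_{k+1}=\Phi_k\cY_k\cup\bigcup_{m=1}^{\rho_k}\Psi_k^{(m)}\cE_k=\cX_{k+1}.
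\]

It remains to check \eqref{tight}. Each element of $\Lambda_k^\perp$ is uniquely of the form $\nu_{k,\ell}+\omega$ with $\omega\in\Lambda_{k+1}^\perp$. Hence $W:=\bigcup_\ell(\nu_{k,\ell}+V_k)$ is a fundamental domain for $\Lambda_{k+1}^\perp$, the union is disjoint up to null sets, and $\mu(W)=d_k\mu(V_k)$. For $f\in L^2(W)$, define $f_0,\dots,f_{\rho_k}\in L^2(V_k)$ by
\[
\big(f_0(\ga),\dots,f_{\rho_k}(\ga)\big):=\big(f(\ga+\nu_{k,1}),\dots,f(\ga+\nu_{k,d_k})\big)\,P_k(\ga)^*.
\]
Every $y\in\cY^{(m)}$ is $\Lambda_k^\perp$-periodic, so $\int_W f\,\overline{G_{k+1}^{(m)}y}=\int_{V_k}f_m\overline{y}$. Using first that each $\cY^{(m)}$ is $\Lambda_k$-tight, and then \eqref{matrix}, we obtain
\begin{align*}
\sum_{y\in\cY_{k+1}}\Big|\int_W f\,\overline{y}\,\Big|^2
&=\mu(V_k)\int_{V_k}\sum_{m=0}^{\rho_k}|f_m(\ga)|^2\,d\ga\\
&=d_k\,\mu(V_k)\int_{V_k}\sum_{\ell=1}^{d_k}|f(\ga+\nu_{k,\ell})|^2\,d\ga
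=\mu(W)\int_W|f|^2.\qedhere
\end{align*}
\end{proof}

We can now prove the theorem of Christensen and Goh.

\begin{thm}\label{main}
Under the general setup and condition \eqref{matrix}, the system $\cX$ in \eqref{system} is a tight frame for $L^2(\hg)$ with bound $1$.
\end{thm}

\begin{proof}
Let $F$ be bounded, measurable, and zero outside a compact set $S$. Choose $K$ as in (i), and let $n\in I$, $n\ge K$. Since $\Lambda_n^\perp\subseteq\Lambda_K^\perp$, Lemma \ref{basic}(iii) gives a fundamental domain $V\supseteq S$ for $\Lambda_n^\perp$. By Lemma \ref{factor}, and \eqref{tight} with $f=F\overline{\Phi_n}\in L^2(V)$,
\begin{equation}\label{exact}
\sum_{x\in\cX_n}|\langle F,x\rangle|^2
=\sum_{y\in\cY_n}\Big|\int_V F\,\overline{\Phi_n}\,\overline{y}\,\Big|^2
=\int_S|F|^2\,\mu(V_n)|\Phi_n|^2.
\end{equation}
Taking the limit over $n$ and using (ii) yields $\sum_{x\in\cX}|\langle F,x\rangle|^2=\|F\|^2$. Thus $F\mapsto\{\langle F,x\rangle\}_{x\in\cX}$ is an isometry from a dense subspace of $L^2(\hg)$ into $\ell^2$. Its isometric extension to $L^2(\hg)$ is given by the same formula, because each coordinate is continuous in $F$.
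\end{proof}

Normalize the Haar measure on $G$ so that the Fourier transform $\mathcal F:L^2(G)\to L^2(\hg)$ is unitary, and let $T_\lambda g:=g(\cdot-\lambda)$. Since $\mathcal F^{-1}\ml=T_{-\lambda}\mathcal F^{-1}$, we obtain the version on $G$, which is \cite[Corollary 3.6]{CG1}.

\begin{cor}
With the hypotheses of Theorem {\rm\ref{main}},
\[
\{T_\lambda\mathcal F^{-1}\Phi_{k_0}\}_{\lambda\in\Lambda_{k_0}}\ \cup\
\{T_\lambda\mathcal F^{-1}\Psi_k^{(m)}\}_{k\ge k_0,\ \lambda\in\Lambda_k,\ m=1,\dots,\rho_k}
\]
is a tight frame for $L^2(G)$ with bound $1$.
\end{cor}

Because \eqref{exact} is an equality, it also shows exactly how much of (ii) is needed. For characterizations of this kind on $\mr^s$, see \cite{Han12}.

\begin{prop}
Assume {\rm(i)}, {\rm(iii)} and \eqref{matrix}. Then the functions $\sigma_k:=\mu(V_k)|\Phi_k|^2$ increase a.e.\ to a limit $\sigma$ with values in $[0,\infty]$, and $\cX$ is a tight frame for $L^2(\hg)$ with bound $1$ if and only if $\sigma=1$ a.e.
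\end{prop}

\begin{proof}
By \eqref{matrix}, $|H_{k+1}|^2\le d_k$ a.e.\ on the set $W$ in the proof of Lemma \ref{factor}, and hence a.e.\ on $\hg$. Since $\mu(V_{k+1})=d_k\mu(V_k)$, condition (iii) gives $\sigma_k\le\sigma_{k+1}$ a.e. The derivation of \eqref{exact} did not use (ii), so by monotone convergence
\[
\sum_{x\in\cX}|\langle F,x\rangle|^2=\int_{\hg}|F|^2\sigma
\]
for all bounded, compactly supported $F$. If $\sigma=1$ a.e., we conclude as in Theorem \ref{main}. For the converse, let $F$ run through the characteristic functions of relatively compact Borel sets.
\end{proof}

The next example shows what \eqref{exact} says in the classical case.

\begin{ex}
Let $G=\mr$, let $a\ge2$ be an integer, and take $\Lambda_k=a^{-k}\mz$ and $V_k=[0,a^k)$ for $k\ge0$. Suppose that $\phi\in L^2(\mr)$ satisfies $\sqrt a\,\widehat\phi(a\ga)=H_0(\ga)\widehat\phi(\ga)$, and that $H_0,G_0^{(1)},\dots,G_0^{(\rho)}$ are bounded and $1$-periodic. Put
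\[
\Phi_k(\ga)=a^{-k/2}\widehat\phi(a^{-k}\ga),\quad H_k(\ga)=H_0(a^{-k}\ga),\quad G_k^{(m)}(\ga)=G_0^{(m)}(a^{-k}\ga).
\]
Then (i) and (iii) hold, and the conditions \eqref{matrix} are rescalings of a single matrix identity. Assume this identity. If $F$ is bounded and vanishes outside an interval of length $a^n$, then \eqref{exact} reads
\[
\sum_{x\in\cX_n}|\langle F,x\rangle|^2=\int_\mr|F(\ga)|^2\,|\widehat\phi(a^{-n}\ga)|^2\,d\ga.
\]
The right-hand side tends to $\|F\|^2$ under the usual assumption that $\widehat\phi(\ga)\to1$ as $\ga\to0$.
\end{ex}

Finally, the proof covers the multi-generator version stated at the end of \cite[Section 3]{CG1}. There $\Phi_k$ is a column of $r_k$ functions, $H_{k+1}$ is an $r_k\times r_{k+1}$ matrix, and each $G_{k+1}^{(m)}$, $m\ge1$, is a row of length $r_{k+1}$. The matrix $P_k$ is built from these blocks, the right-hand side of \eqref{matrix} is $d_kI_{r_{k+1}d_k}$, and $|\Phi_k|$ in (ii) is the Euclidean norm. In Definition \ref{def}, let $f$ and $y$ be rows and replace $f\overline y$ by $fy^*$. In Lemma \ref{factor}, start with the products of the characters in $\cE_{k_0}$ with the standard unit rows, and let $H_{k+1}$ and $\Phi_n$ multiply from the right. Then $f_0$ is a row of length $r_k$, and the calculation is unchanged. In \eqref{exact}, take $f=F\Phi_n^*$.

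\end{document}
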